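\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title[Gaps between zeros of general $L$-functions]{A short proof of the universal bound on gaps between zeros of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bober, Conrey, Farmer, Fujii, Koutsoliotas, Lemurell, Rubinstein and Yoshida
showed that, under the Generalized Riemann Hypothesis, an entire $L$-function
vanishes somewhere on each segment of the critical line of length $45.3236$.
Their argument uses Selberg's minorant and an inequality for the
$\Gamma$-factors which is checked by computation over a half-plane of
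parameters. We give a proof, with length $45.31$, that can be verified by hand.
Jensen's formula treats all values of the parameter at once, and the error is
bounded by integrating a few powers of~$u$ over $[0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

Under the Generalized Riemann Hypothesis, each nontrivial zero of an
$L$-function has the form $\frac12+i\gamma$ with $\gamma$ real, and one can ask
how far apart consecutive values of $\gamma$ may be. For the Riemann zeta
function there is a gap from $-14.13\ldots$ to $14.13\ldots$\,.

Miller~\cite{M}, taking up a question of Odlyzko~\cite{O}, showed that entire
$L$-functions of real archimedean type always have a zero in that range.
Bober et al.~\cite{BCF} gave a numerical example with complex $\Gamma$-shifts
and a wider gap, and showed that no gap exceeds $45.3236$. K\"uhn, Robles and
Zaharescu~\cite{KRZ} refined the method and reached $41.54$. Zhao~\cite{Z}
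obtained a universal bound without the Riemann Hypothesis, with an unspecified
constant.

The difficulty in~\cite{BCF} is to show that a factor $\Gamma_\R(s+\mu)$ makes a
positive contribution to the explicit formula wherever $\mu$ lies in the right
half-plane. That contribution is an integral of $\Gamma'/\Gamma$ against a
Selberg minorant, and the details of the computation are deferred there to
another paper. In this note we recover the theorem of~\cite{BCF}, though not the
smaller constant of~\cite{KRZ}, without any such computation. Our test function
is a polynomial cutoff times the Bessel function $J_0(bx)$, and the Bessel
factor serves two purposes:
\begin{itemize}
\item It makes the main term from each $\Gamma$-factor at least
$\log(b/4\pi)$, whatever the value of $\mu$.
\item For a suitable $b$ it vanishes at $\log 2$. The support can then extend
to $\log 3$, and still no prime appears in the explicit formula. The extra room
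lets us bound the error term by taking absolute values.
\end{itemize}

The framework is the positivity method of Stark and Odlyzko (see~\cite{O}), as
applied in~\cite{M} and~\cite{BCF}. We take from~\cite{M} the device of
multiplying a nonnegative Fourier transform by $c^2-t^2$. The inequality behind
the first point is the classical fact that an interval of length $2b$ has
logarithmic capacity $b/2$; see~\cite[Chapter~5]{R}. We have not seen $J_0$ used
in this problem before.

Section~\ref{sec:L} lists the hypotheses and states the theorem, and
Section~\ref{sec:proof} contains the proof.

\section{$L$-functions}\label{sec:L}

The $L$-functions of~\cite{BCF} are those of unitary cuspidal automorphic
representations of $GL_d$ over $\Q$, subject to the Ramanujan--Petersson
conjecture. When such a function $L(s)$ is entire it has the following two
properties, and we need no others. First,
\begin{equation}\label{eqn:ds}
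\frac{L'}{L}(s)=\sum_{n\ge 2}\frac{c(n)}{n^s},
\end{equation}
with absolute convergence when $\Re(s)$ is large. Second, there are $d\ge1$,
$Q\ge 1$, $|\varepsilon|=1$ and complex numbers $\mu_j$ with $\Re(\mu_j)\ge0$
such that
\begin{equation}\label{eqn:fe}
\Lambda(s):=Q^s\prod_{j=1}^d\Gamma_\R(s+\mu_j)\,L(s)
=\varepsilon\,\overline{\Lambda(1-\bar s)},
\end{equation}
and $\Lambda$ is entire of order one. Here
$\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. The Generalized Riemann Hypothesis for $L$
is the statement that the zeros of $\Lambda$ are $\frac12+i\gamma$ with $\gamma$
real. These are also zeros of $L$.

\begin{theorem}\label{thm:main}
Let $L(s)$ be an entire $L$-function as above, and assume the Generalized
Riemann Hypothesis for it. Then for each real $t_0$ there is a
$t\in[t_0,t_0+45.31]$ with $L(\frac12+it)=0$.
\end{theorem}

This contains Theorem~2.1 of~\cite{BCF}. Our hypotheses are preserved when
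$L(s)$ is replaced by $L(s+iy)$ with $y$ real, which changes $\mu_j$ to
$\mu_j+iy$. It is therefore enough to find a zero with $|\gamma|<22.655$.

\section{Bounding the gaps between zeros}\label{sec:proof}

\subsection{The explicit formula}
We write $\hat g(t)=\int_\R g(x)e^{itx}\,dx$. The following is a case of Weil's
explicit formula (compare \cite[\S5.5]{IK} and \cite[\S2.1]{M}). We recall the
standard derivation in order to fix the normalization.

\begin{lemma}\label{lem:weil}
Let $L$ be as in Theorem~\ref{thm:main}. Let $g$ be a real, even, compactly
supported function which is $C^2$ and piecewise $C^3$. If $g(0)=1$ and
$g(\log n)=0$ for all integers $n\ge2$, then
\begin{equation}\label{eqn:weil}
\sum_\gamma\hat g(\gamma)=2\log Q+\sum_{j=1}^d\ell(\mu_j),
\end{equation}
where zeros are counted with multiplicity and
\begin{equation}\label{eqn:ell}
\ell(\mu)=\Re\int_0^\infty\left(\frac{e^{-2\pi x}}{x}
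-\frac{e^{x/2}}{\sinh x}\,g(x)e^{-\mu x}\right)dx.
\end{equation}
\end{lemma}

\begin{proof}
The function $G(z)=\int_\R g(x)e^{zx}\,dx$ is entire and is $O(|z|^{-3})$ in
vertical strips. Put $D(z)=(\Lambda'/\Lambda)(\frac12+z)$ and fix a large $c$.
Apply the residue theorem to $DG$ in the strip $|\Re(z)|\le c$, closing the
contour as usual at heights where $D(z)\ll\log^2|z|$. Since
$D(-\bar z)=-\overline{D(z)}$ and $G(-\bar z)=\overline{G(z)}$, we get
\[
\sum_\gamma\hat g(\gamma)=\Re\,\frac1{2\pi i}\int_{\Re(z)=c}2D(z)G(z)\,dz.
\]
On this line, \eqref{eqn:ds} and Gauss's integral for $\Gamma'/\Gamma$ give
\[
2D(z)=2\log Q+\sum_{j=1}^d\int_0^\infty\!\left(\frac{e^{-2\pi x}}{x}
-\frac{e^{x/2}e^{-(z+\mu_j)x}}{\sinh x}\right)dx
+\sum_{n\ge2}\frac{2c(n)}{n^{1/2+z}}.
\]
The integrands are $O(|z|e^{-x})$, so we may integrate in $z$ first. By Fourier
inversion this replaces $e^{-zx}$ by $g(x)$. In particular it leaves constants
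unchanged and replaces $n^{-z}$ by $0$.
\end{proof}

We will construct $g$ so that $\hat g(t)\le0$ for $|t|\ge22.655$ and
$\ell(\mu)>0$ for $\Re(\mu)\ge0$. For the second condition we compare
\eqref{eqn:ell} with an integral in which $e^{x/2}/\sinh x$ has been replaced by
$1/x$. The cost is controlled by
\begin{equation}\label{eqn:kernel}
\left|\frac{e^{x/2}}{\sinh x}-\frac1x\right|\le\frac12\qquad(x>0),
\end{equation}
which follows from
\[
\frac1x-\frac12\le\frac{e^{-x/2}}{x}\le\frac{2e^{-x/2}}{1-e^{-2x}}
=\frac{e^{x/2}}{\sinh x}
=\frac1{2\sinh\frac x2}+\frac1{2\cosh\frac x2}\le\frac1x+\frac12.
\]

\subsection{Bessel's function}
We quote two facts about
\[
J_0(x)=\frac1{2\pi}\int_0^{2\pi}e^{-ix\cos\theta}\,d\theta.
\]
It has a zero at $j_{0,4}=11.79153\ldots$ \cite[Table~9.5]{AS}, and by
\cite[Theorem~7.31.2]{S},
\begin{equation}\label{eqn:bessel}
|J_0(x)|\le\sqrt{\frac{2}{\pi x}}\qquad(x>0).
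\end{equation}
The next lemma supplies the uniformity in $\mu$.

\begin{lemma}\label{lem:jensen}
Let $P$ be a compactly supported $C^3$ function with $P(0)=1$ and $\hat P\ge0$.
If $b>0$ and $\Re(\mu)\ge0$, then
\[
\Re\int_0^\infty\frac{e^{-2\pi x}-P(x)J_0(bx)e^{-\mu x}}{x}\,dx
\ \ge\ \log\frac{b}{4\pi}.
\]
\end{lemma}

\begin{proof}
The integral is continuous in $\mu$, so we may suppose $\Re(\mu)>0$. Put
$z=\mu+it+ib\cos\theta$. Then $P(x)J_0(bx)e^{-\mu x}$ is the average of
$e^{-zx}$ with respect to the probability measure
$\hat P(t)\,dt\,d\theta/4\pi^2$ on $\R\times[0,2\pi]$. By Frullani's formula
\[
\Re\int_0^\infty\frac{e^{-2\pi x}-e^{-zx}}{x}\,dx=\log\frac{|z|}{2\pi},
\]
the quantity to be bounded is the average of $\log(|z|/2\pi)$. (Fubini's theorem
applies because the last integrand is at most
$|z-2\pi|e^{-x\min(2\pi,\Re\mu)}$ in absolute value, and
$\hat P(t)\ll|t|^{-3}$.)

Now fix $t$ and write $w=e^{i\theta}$. Then
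\[
|z|=\frac b2\,|1+aw+w^2|,\qquad a=\frac{2(\mu+it)}{ib}.
\]
By Jensen's formula, $\log|1+aw+w^2|$ has nonnegative mean on the unit circle.
So the mean of $\log(|z|/2\pi)$ over $\theta$ is at least $\log(b/4\pi)$ for
every~$t$.
\end{proof}

\subsection{A polynomial cutoff}
Let $p$ and $r$ be the even functions which vanish outside $[-1,1]$ and are
given for $0\le u\le1$ by
\begin{align*}
p(u)&=1-6u^2+21u^4-21u^5+6u^7-u^9,\\
r(u)&=p(u)+\tfrac1{12}p''(u)=15u^2-35u^3+21u^4-u^9.
\end{align*}
Our cutoff is $k=p+\frac5{11}r$. Note that $k(0)=p(0)=1$.

\begin{lemma}\label{lem:cutoff}
These functions have the following properties.
\begin{enumerate}
\item $p$ is $C^4$, and $p$, $\hat p$ and $r$ are nonnegative on $\R$.
\item $\hat k(t)\le0$ for real $t$ with $t^2\ge38.4$.
\item $\frac5{11}\int_0^1r(u)u^{-3/2}\,du<0.86$ and
$\int_0^1k(u)u^{-1/2}\,du<1.4$.
\end{enumerate}
\end{lemma}

\begin{proof}
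(1) Let $h(v)=v^2(1-v)^2$ on $[0,1]$ and $h=0$ elsewhere. For $0\le u\le1$ and
$y=1-u$ we have
\[
630\int_\R h(v)h(v+u)\,dv=21y^5-42y^6+30y^7-9y^8+y^9=p(u).
\]
The left side is even in $u$ and vanishes for $|u|\ge1$, so it equals $p$
everywhere. Hence $p\ge0$ and $\hat p=630|\hat h|^2\ge0$. The polynomial defining
$p$ vanishes to order five at $u=1$ and its lowest odd power is $u^5$, so $p$ is
$C^4$. Finally, on $[0,1]$,
\[
r(u)=u^2(1-u)^3(15+10u+6u^2+3u^3+u^4)\ge0.
\]

(2) Since $k=\frac{16}{11}p+\frac5{132}p''$, we have
$\hat k(t)=\frac5{132}(38.4-t^2)\,\hat p(t)$.

(3) Integrating term by term gives
\[
\int_0^1\frac{r(u)}{u^{3/2}}\,du=\frac{32}{17},\qquad
\int_0^1\frac{r(u)}{u^{1/2}}\,du=\frac{32}{57},\qquad
\int_0^1\frac{p(u)}{u^{1/2}}\,du=\frac{3584}{3135}.
\]
So the two quantities are $\frac{160}{187}=0.855\ldots$ and
$\frac{4384}{3135}=1.398\ldots$\,.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

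\begin{proof}
Take
\[
g(x)=k(x/\lambda)\,J_0(bx),\qquad
\lambda=\log3=1.0986\ldots,\qquad
b=\frac{j_{0,4}}{\log2}=17.011\ldots.
\]
The second factor of $g$ vanishes at $x=\log2$ and the first vanishes for
$x\ge\log3$, so Lemma~\ref{lem:weil} applies. By the definition of $J_0$,
\[
\hat g(t)=\frac{\lambda}{2\pi}\int_0^{2\pi}
\hat k\bigl(\lambda(t-b\cos\theta)\bigr)\,d\theta.
\]
Since $b+\sqrt{38.4}/\lambda<17.012+5.641$, Lemma~\ref{lem:cutoff}(2) shows that
\begin{equation}\label{eqn:sign}
\hat g(t)\le0\qquad\text{for }|t|\ge22.655.
\end{equation}

Let $\Re(\mu)\ge0$. In \eqref{eqn:ell} write
\[
\frac{e^{x/2}}{\sinh x}\,k(x/\lambda)=\frac{p(x/\lambda)}{x}+E(x),
\qquad
|E(x)|\le\frac{5\,r(x/\lambda)}{11\,x}+\frac{k(x/\lambda)}2,
\]
where the bound comes from \eqref{eqn:kernel} and Lemma~\ref{lem:cutoff}(1).
Lemma~\ref{lem:jensen} with $P(x)=p(x/\lambda)$ then gives
\[
\ell(\mu)\ge\log\frac b{4\pi}-\int_0^\lambda|E(x)J_0(bx)|\,dx.
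\]
The right side no longer involves $\mu$. Its first term exceeds
$\log(17/4\pi)=0.3021\ldots$\,. For the integral we use \eqref{eqn:bessel},
substitute $x=\lambda u$, and apply Lemma~\ref{lem:cutoff}(3):
\[
\int_0^\lambda|E(x)J_0(bx)|\,dx
\le\sqrt{\frac2{\pi b\lambda}}\;(0.86+0.7\lambda)
<0.185\cdot1.63<0.302.
\]
Hence $\ell(\mu)>0$.

As $Q\ge1$, it follows from \eqref{eqn:weil} that $\hat g(\gamma)>0$ for some
zero $\frac12+i\gamma$. By \eqref{eqn:sign}, this zero has $|\gamma|<22.655$.
\end{proof}

\begin{remark}
The parameters are chosen as follows. The main term is positive only when
$b>4\pi$, and $j_{0,4}$ is the first zero of $J_0$ beyond $4\pi\log2$. Increasing
the coefficient $\frac5{11}$ in $k$ improves the bound $22.655$ in
\eqref{eqn:sign} but enlarges the error term, and we took a simple fraction for
which that error stays below the main term.
\end{remark}

\end{document}
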